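# Lorenz attractors and horseshoes in two-population Kuramoto networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Bick, Panaggio, and Martens [Chaos 28, 071102 (2018)] indicate that two symmetrically coupled populations of Kuramoto oscillators can be chaotic, in line with a conjecture of Ott and Antonsen. We prove that they are, and that the chaos can be robust. In the continuum limit, the mean-field equations have a Lorenz attractor for an open set of parameters that accumulates on a uniformly coupled network of identical oscillators. For finite populations of any even or any sufficiently large size, we prove a positive lower bound on the topological entropy that is independent of the size and holds for identical and nonidentical oscillators. The proofs need no computer assistance.

> A simulation cannot distinguish a chaotic attractor from a stable periodic orbit of very long period, and chaos that arises through period doubling is typically interrupted by periodic windows. Can the collective dynamics of sinusoidally coupled phase oscillators be chaotic without such windows? We show that two identical populations suffice. An arbitrarily small difference between the coupling within and between the populations, together with an arbitrarily small spread of frequencies, can give the mean field an attractor on which every trajectory is unstable and remains so under perturbation.

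## I. Introduction

The Kuramoto–Sakaguchi model [1] is a standard description of weakly coupled oscillators. A single population of identical oscillators has too many constants of motion to be chaotic [2], but Ott and Antonsen [3] conjectured that several populations can have chaotic mean fields. Bick, Panaggio, and Martens [4] found such dynamics numerically for two populations with distinct phase lags, both in the continuum limit and in finite networks of identical oscillators. The smallest network was analyzed further in Ref. 5. Laing [6] had related chaos in two heterogeneous populations to a gluing bifurcation, and finite-size chaos in one heterogeneous population was reported in Ref. 7.

In all these works the evidence for chaos is numerical, and we know of no proof for the two-population model. The closest rigorous result is due to Karatetskaia, Kazakov, Safonov, and Turaev [8]. They obtain Lorenz attractors for four identical, globally coupled oscillators, which requires higher harmonics in the coupling.

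In this paper we study the model of Ref. 4. Oscillator $k\in\{1,\dots,N\}$ of population $\sigma\in\{1,2\}$ obeys

$$
\dot\theta_{\sigma,k}=\omega_{\sigma,k}+\operatorname{Im}\big(H_\sigma e^{-i\theta_{\sigma,k}}\big),\qquad
H_\sigma=c_sZ_\sigma+c_nZ_\tau,\qquad
Z_\sigma=\frac1N\sum_{j=1}^N e^{i\theta_{\sigma,j}},
\tag{1}
$$

where $\tau$ is the other population. We write

$$c_s=k_se^{-i\alpha_s}=a-ib,\qquad c_n=k_ne^{-i\alpha_n}=p-iq .$$

After rescaling time so that $k_s+k_n=1$, the coupling is determined by $A=k_s-k_n$ and the phase lags $\alpha_s,\alpha_n$. In the continuum limit, the frequencies follow a centered Lorentzian distribution of half-width $\Delta$.

First, we prove that the continuum limit has a Lorenz attractor (Theorem 1). This establishes the mean-field conjecture in a stronger form than was observed in Ref. 4, because chaos persists throughout an open set of parameters. Second, we prove that finite networks have topological horseshoes, uniformly in $N$ and in the frequencies (Theorem 2). In the sense of topological entropy, this answers the question of Ref. 4 about chaos in finite networks of nonidentical oscillators.

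## II. Robust Chaos in the Continuum Limit.

On the Ott–Antonsen manifold [3], the order parameters $Z_\sigma=r_\sigma e^{i\phi_\sigma}$ satisfy

$$
\dot Z_\sigma=-\Delta Z_\sigma+\tfrac12\big(H_\sigma-\bar H_\sigma Z_\sigma^2\big).
\tag{2}
$$

Modulo a common phase shift, this is a flow in the three variables $r_1$, $r_2$, and $\psi=\phi_2-\phi_1$.

We use the term *Lorenz attractor* in the sense of Afraimovich, Bykov, and Shilnikov [9]; see Sec. 2 of Ref. 10. It means that there is a trapping region around a saddle whose return map is uniformly expanding in one direction and contracting in the other. The attractor is transitive, has positive topological entropy, and contains a dense set of saddle periodic orbits. Every trajectory in it has a positive maximal Lyapunov exponent. The defining conditions persist under small smooth perturbations.

**Theorem 1.** *There is an open set of parameters $(A,\alpha_s,\alpha_n,\Delta)$ with $\Delta>0$ for which the three-dimensional flow (2) has a Lorenz attractor in $0<r_1,r_2<1$. The closure of this set contains $(0,\frac\pi2,\frac\pi2,0)$.*

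The proof starts from a scaling limit that leads to the extended Lorenz model

$$
\dot x=y,\qquad \dot y=-\lambda y+x(\mu-z-x^2),\qquad \dot z=-\beta z+Bx^2 .
\tag{3}
$$

In the variables $\big(\sqrt2x,\ \sqrt2(y+\frac{B+\beta}{2}x),\ z+x^2\big)$, the nonlinearity is that of the Lorenz equations. It preserves the Euclidean norm, so solutions exist for all time.

**Lemma 1.** *Let $\beta>0$, $m_0\in(0,1)$, $\lambda,\mu\in\mathbb R$, and*

$$
B=\beta(1+m_0)+\tfrac12(\lambda-\beta)m_0^2 .
\tag{4}
$$

*There is a family of parameters with $\Delta>0$, tending to $\big(\frac{m_0}{2-m_0},\frac\pi2,\frac\pi2,0\big)$, along which (2) converges to (3) after a change of coordinates and time. The convergence holds with all derivatives on compact sets.*

*Proof.* Put $1-r_1^2=me^{-\xi}$, $1-r_2^2=me^{\xi}$, and $\bar Z_1Z_2=X+iY$. Where $X>0$ we have $X=(1-2m\cosh\xi+m^2-Y^2)^{1/2}$, and (2) becomes

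$$
\begin{aligned}
\dot m&=2\Delta(\cosh\xi-m)-am(1-m\cosh\xi)-pmX,\\
\dot\xi&=(am-2\Delta/m)\sinh\xi+qY,\\
\dot Y&=(am\cosh\xi-2\Delta-2pX)Y+(bX-q)m\sinh\xi .
\end{aligned}
$$

Let $R=1-m_0$, $\hat p=(\lambda-\beta)/2$, $d_1=\beta+\hat pm_0$, $d_2=\hat p(2-m_0)$, and $\hat q=(\mu+d_1d_2)/(Rm_0)$. Up to the normalization of time, choose

$$
a=\varepsilon\Big(\frac\beta R-\hat p\Big),\quad b=1,\quad p=\varepsilon\hat p,\quad q=R-\varepsilon^2\hat q,\quad \Delta=\frac{\varepsilon\beta m_0}{2R}.
$$

Substitute $\xi=\varepsilon\xi_1$, $Y=\varepsilon^2Y_1$, and $m=m_0+\varepsilon^2m_1$, so that $X=R-\varepsilon^2\big(m_1+\frac{m_0\xi_1^2}{2R}\big)+O(\varepsilon^4)$. In the time $\varepsilon t$, and up to analytic terms of order $\varepsilon^2$,

$$
\xi_1'=-d_1\xi_1+RY_1,\qquad
Y_1'=-d_2Y_1+m_0\xi_1\Big(\hat q-m_1-\frac{m_0\xi_1^2}{2R}\Big),\qquad
m_1'=-\beta m_1+B\,\frac{m_0\xi_1^2}{2R}.
$$

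Since $d_1+d_2=\lambda$, the variables $x=m_0\xi_1/\sqrt2$, $y=x'$, $z=Rm_0m_1$ satisfy (3). ∎

The known existence proofs for Lorenz attractors do not cover the range (4), which for $\lambda>0$ is $\beta<B<(3\beta+\lambda)/2$. Tucker's theorem [11] concerns $(\lambda,\beta,B)=(11,\frac83,\frac{52}3)$. The computer-assisted proof in Ref. 12 concerns the limit $B\to\infty$, and the analytic proof of Ovsyannikov and Turaev [10] requires small $B$. We therefore verify the following criterion at $B\approx\beta$. It was proposed by Shilnikov [13] and is proved in Sec. 2 of Ref. 10.

**Shilnikov's criterion.** *Let a smooth vector field commute with $(x,y,z)\mapsto(-x,-y,z)$ and have a saddle at the origin with eigenvalues $\gamma>0>\lambda_1>\lambda_2$, where $\lambda_1$ belongs to the $z$-axis. Suppose that both unstable separatrices return to the origin tangent to this axis, that $\gamma+\lambda_1=0$, and that the separatrix value satisfies $0<|\mathcal A|<2$. Then a symmetric two-parameter family that independently splits the loops and varies $\gamma+\lambda_1$ has a Lorenz attractor on an open set adjoining the bifurcation point.*

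The separatrix value $\mathcal A$ is the factor by which the linearized flow along the whole loop multiplies the area element spanned at $t=-\infty$ by the eigenvectors of $\gamma$ and $\lambda_1$.

We set $\beta=1$ and $\mu=1+\lambda$, so that the eigenvalues at the origin are $1,-1,-\mu$, and write $\Lambda=2+\lambda$. Let $\Gamma$ be the separatrix with $x=e^t+O(e^{3t})$ and $z=\frac B3e^{2t}+O(e^{4t})$ as $t\to-\infty$. It is a convergent power series in $e^t$ near $t=-\infty$ and depends analytically on $(\lambda,B)$. As long as $x>0$, define

$$
u=x^2,\qquad v=y/x,\qquad \zeta=z/u,\qquad F=-\dot v=z+u-(1-v)(v+\mu).
$$

The functions $v$, $\zeta$, and $F/u$ extend continuously to $t=-\infty$, where $v=1$ and $\zeta=B/3$. We also use

$$E=y^2+\lambda xy+(z-\mu)x^2+\tfrac12x^4=u\big(F-\tfrac12u\big),$$

a polynomial taken from a known integrable case of the Lorenz equations [14]. Differentiation gives

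$$
\frac{d}{dt}\big(e^{\lambda t}E\big)=e^{\lambda t}u^2\Big(B-\frac\lambda2-\zeta\Big),
\tag{5}
$$

$$
\dot\zeta=B-(1+2v)\zeta,\qquad \frac{d}{dt}\big(e^tu\dot\zeta\big)=2e^tzF .
\tag{6}
$$

Let $\mathcal H$ be the closed set of all $(\lambda,B)\in[0,\infty)^2$ for which $x\ge0$ and $E\ge0$ along all of $\Gamma$. It contains $(0,0)$, where $\Gamma$ is the loop of $\ddot x=x-x^3$.

**Lemma 2.** *(i) On $\mathcal H$ we have $\lambda\le4B/3$, the orbit $\Gamma$ is homoclinic, $0<u\le2F$, and $v$ decreases from $1$ to $-\mu$. If $B>0$, then $\lambda>0$, $\zeta$ is increasing, and $\Gamma$ returns tangent to the $z$-axis.*

*(ii) Near each of its points, $\mathcal H=\{S=0,\ B\ge0\}$, where $S(\lambda,B)$ is an analytic function measuring the splitting of the loop.*

*Proof.* (i) A zero of $x$ would be a double zero and would put $\Gamma$ on the invariant $z$-axis. So $x>0$, and $E\ge0$ gives $u\le2F$. Equation (5) near $t=-\infty$ gives $\lambda\le4B/3$.

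Since $\dot v<(1-v)(v+\mu)$, the function $v$ would blow up if it reached $-\mu$. Hence $\int u\,dt\le2\int F\,dt\le2\Lambda$. As $u$ is log-concave, it decays exponentially. It follows that $z\to0$ and $v\to-\mu$.

For any homoclinic orbit, multiplying the second equation of (3) by $y$ and integrating gives

$$
2\lambda\int y^2dt=\int\dot zu\,dt,\qquad\text{while}\qquad B\int\dot zu\,dt=\int\dot z^2dt .
\tag{7}
$$

Thus $B>0$ implies $\lambda>0$. In that case $e^tz$ has a positive limit while $e^tx\to0$, which is the tangency. Monotonicity of $\zeta$ follows from (6).

(ii) The local stable manifold contains the $z$-axis. It is therefore a graph $y=x\,v^s(x,z)$, where $v^s(0,0)=-\mu$ and $v^s$ is analytic in $(x,z,\lambda,B)$. Fix a point of $\mathcal H$ and a large time $T$, and let $S$ be the value of $y-xv^s$ at $\Gamma(T)$.

For nearby parameters in $\mathcal H$ and $t\ge T$, the coordinate $x$ decreases, $|y|\le\mu x$, and $z\le\max\{z(T),Bu(T)\}$. So $\Gamma$ stays near the origin, and $S=0$.

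Conversely, let $S=0$ at a nearby parameter. If $B=0$, then $\lambda=0$ by (7). If $B>0$, then $\lambda>0$. By continuity $x>0$ and $F>0$ on $(-\infty,T]$, and for $t\geq T$ we have $x>0$ and $v=v^s<-\frac12$. By (6), $\dot\zeta>0$ on both intervals. So the right side of (5) changes sign at most once, from positive to negative. Since $e^{\lambda t}E\to0$ at both ends, $E>0$. ∎

The separatrix value is determined by a linear equation along $\Gamma$. For two solutions of the variational equation of (3), let $W$ be their $(x,z)$-minor and $I$ their $(y,x)$-minor. The $(y,z)$-minor is then $\dot W+W$, and

$$
\ddot W+\Lambda\dot W+(z+3u)W=2BxI,\qquad \dot I=-\lambda I+xW .
\tag{8}
$$

Take the solution that is a power series in $e^t$ with $(W,\dot W,I)\to(1,0,0)$ as $t\to-\infty$. It is analytic in $(\lambda,B)$ and represents a field of planes $\Pi(t)$ containing $\dot\Gamma$.

On $\mathcal H\cap\{B>0\}$, the coefficients of (8) converge exponentially as $t\to\infty$, locally uniformly in the parameters. The limiting exponents are $0,-\lambda,-\Lambda$. Hence $\mathcal A=W(+\infty)$ exists and is continuous there.

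Call a point of $\mathcal H$ *regular* if $\partial_\lambda S\ne0$ and $\Pi$ is transverse to the stable manifold. At a regular point with $B>0$, the plane $\Pi$ is spanned by $\dot\Gamma$, which decays like $e^{-t}$ along the $z$-axis, and a solution that grows like $e^t$ along the unstable direction. Therefore $\mathcal A\ne0$.

The next step uses the continuation idea of analytic global bifurcation theory [15].

**Lemma 3.** *The values of $B$ at regular points are dense in $(0,\infty)$.*

*Proof.* The point $(0,0)$ is regular. For $B=0$ the loop is planar, and $\partial_\lambda S$ is a nonzero multiple of the Melnikov integral $\int y^2dt$. Moreover $W=e^{-t}y$, so $I(+\infty)=\frac12\int e^{-t}u\,dt>0$. If $\Pi$ were tangent to the stable manifold, all minors would tend to zero. Thus exactly one arc of regular points leaves $(0,0)$ into $B>0$.

Near any other point of $\mathcal H$, regularity is the nonvanishing of an analytic function on $\{S=0\}$. If $S\equiv0$, no nearby point is regular. Otherwise, by Puiseux's theorem, $\{S=0\}$ is locally an isolated point or a finite union of analytically parametrized curves through the point, each with two half-branches. On each such curve, an analytic function either vanishes identically or has no zero near the point except possibly the point itself. So the number of half-branches consisting of regular points is even.

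The closure of the regular set is therefore a locally finite graph whose only vertex of odd degree is $(0,0)$. A finite graph has an even number of such vertices, so the component of $(0,0)$ is not compact. It is closed and lies in $0\le\lambda\le4B/3$. Hence $B$ takes every positive value on it. ∎

It remains to bound $|\mathcal A|$ from above, and for this we need the shape of the loop. Let $B=1$ and $w=u/z=1/\zeta$. Then $0<w\le3$, and

$$
\dot w=w(1+2v-w),\qquad
\dot F=(z+u)\Big(\frac{2(1+v)w}{1+w}-1\Big)-(2v+\lambda)F .
\tag{9}
$$

**Lemma 4.** *If $(\lambda,1)\in\mathcal H$, then $\lambda>\frac38$ and $v\le(3w-5)/4$ along $\Gamma$.*

*Proof.* For $c\in[\frac13,\frac12]$ put

$$
w_c=3-\frac{2(1-v)}{1+c},\qquad F_c=c(1-v)w_c,\qquad \lambda_c=\lambda-\frac{3c-1}2 .
$$

*Step 1: if $c=\frac13$ or $\lambda_c>\frac5{54}$, then $w>w_c$ for all $t$.*

The function $w_c$ decreases from $3$ to $-2\lambda_c/(1+c)<0$, so we only need to consider the times at which $w_c>0$. Let $L_1=w-w_c$ and $L_2=F-F_c$. As $t\to-\infty$ we have $F\sim2(1-v)$ and, by (9), $3-w\sim\frac65(1-v)$. So $L_1$ and $L_2$ are initially positive.

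Using (9) and $z+u=F+(1-v)(v+\mu)$, we obtain

$$
\dot L_1=a_{11}L_1+\frac{2}{1+c}L_2,\qquad
\dot L_2\le a_{21}L_1+a_{22}L_2+(1-v)\,\Xi ,
\tag{10}
$$

with equality when $v\ge-1$. For $v<-1$ we have dropped the negative term containing $1+v$ in (9). The coefficients $a_{ij}$ are continuous, and

$$a_{21}=\frac{2(1+v)_+(z+u)}{(1+w)(1+w_c)}\ge0,$$

so the system is cooperative. The forcing is

$$
\Xi=\begin{cases}
\dfrac{\frac{1+3c}2\,w_c(w_c-1)\big((1-c)w_c+1-3c\big)+\lambda_c\,(w_c^2-4cw_c-1)}{1+w_c}, & v\ge-1,\\[2ex]
\frac{1+3c}2\,w_c\big(c(3-2w_c)-1\big)-\lambda_c(1+cw_c), & v<-1 .
\end{cases}
$$

Suppose $0<w_c\le1$. The term containing $\lambda_c$, in the numerator or in the second line, is at most $-\lambda_c$. The other term is nonpositive if $c=\frac13$. In general it is at most $\frac58w_c(1-w_c)^2\le\frac5{54}$ in the first line and at most $\max_s\frac54s(\frac12-s)=\frac5{64}$ in the second. Hence $\Xi<0$.

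For $w_c\ge1$ the first line applies, and $(1+w_c)\Xi/w_c$ is increasing in $w_c$. So $\Xi$ changes sign at most once in time, from positive to negative, and $v>-1$ until it does.

While $\Xi\ge0$, the system (10) keeps $L_1$ and $L_2$ positive. If $L_1$ had a first zero later, then $L_2\le0$ at that time. By the comparison principle, $L_1,L_2\le0$ from then until $w_c=0$. This contradicts $w>0$.

*Step 2: if $w\ge w_c$ for all $t$, then $\lambda(4+3c-\lambda)\ge4c$.*

Let $J_1=\int e^{\lambda t}uz\,dt$ and $J_2=\int e^{\lambda t}u^2dt$. By (5), $J_1=(1-\frac\lambda2)J_2$. The hypothesis says that $2v\le w-1-c(3-w)$. Therefore

$$
0=\int\frac d{dt}\big(e^{\lambda t}uz\big)dt=\int e^{\lambda t}uz\,(\lambda+2v+w-1)\,dt\le(2+c)J_2-(2+3c-\lambda)J_1 ,
$$

which rearranges to the claim.

*Step 3.* We apply Steps 1 and 2 three times. The choice $c=\frac13$ gives $\lambda(5-\lambda)\ge\frac43$, so $\lambda>\frac4{15}>\frac17+\frac5{54}$. This permits $c=\frac37$, which gives $\lambda(37-7\lambda)\ge12$, so $\lambda>0.345>\frac14+\frac5{54}$. This permits $c=\frac12$, which gives $w>(4v+5)/3$ and $\lambda(11-2\lambda)\ge4$, so $\lambda>\frac38$. ∎

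These bounds suffice to control areas by a quadratic form, in the spirit of the Lyapunov functions used for dimension estimates [16].

**Lemma 5.** *If $(\lambda,1)\in\mathcal H$, then $|\mathcal A|<2$.*

*Proof.* Put $U=\dot W+\Lambda W$, $f=xW$, and

$$
Q=\tfrac12U^2+\tfrac12Q_1,\qquad Q_1=\Big(3+\frac1w\Big)f^2-4fI+(2+3w)I^2\ge0 .
$$

Then $Q(-\infty)=\Lambda^2/2$ and $Q(+\infty)=\Lambda^2\mathcal A^2/2$. By (8) and (9), $-\dot Q=Cf^2-GfI+DI^2$, where

$$
C=\frac{5+2\lambda}{2w}+\frac{15}2+3\lambda-3v,\qquad
G=6+4\lambda-2v+3w,\qquad
D=\lambda(2+3w)+\frac32w(w-1-2v).
$$

We claim that

$$
\dot Q\le(5v-1)_+\,I^2 .
\tag{11}
$$

If $w<\frac19$, then $-\mu<v<-1$ by Lemma 4. Hence $C\ge33+12\lambda$, $D\ge2\lambda$, and $0<G\le\frac{25}3+6\lambda$. Since $\lambda>\frac38$, we get $4CD-G^2\ge60\lambda^2+164\lambda-\frac{625}9>0$, so $\dot Q\le0$.

If $w\ge\frac19$, let $v_0=(3w-5)/4\ge v$ and write

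$$
-\dot Q=C_0f^2-G_0fI+D_0I^2+\big(\lambda-\tfrac38\big)Q_1+(v_0-v)\big(3f^2-2fI+3wI^2\big).
\tag{12}
$$

Here $8C_0=23/w+99-18w$, $G_0=10+\frac32w$, and $8D_0=6+27w-6w^2$. The last bracket in (12) is at least $(3w-\frac13)I^2\ge0$. Moreover,

$$
16\,(4C_0D_0-G_0^2)=\frac{138}w+P(w),\qquad P(w)=108w^3-1116w^2+1947w-385 .
\tag{13}
$$

The cubic $P$ is concave on $[0,3]$, with $P(0)=-385$, $P(\frac13)=144$, $P(\frac{29}{15})>-12$, and $P(3)=-1672$. We have $138/w\ge414$ for $w\le\frac13$, and $138/w\ge46$ throughout. So (13) is positive for $w\le\frac{29}{15}$, and there $\dot Q\le0$.

Now let $w\ge\frac{29}{15}$. Replacing $D_0$ by $D_0+5v_0-1$ adds $16C_0(15w-29)\ge104(15w-29)$ to (13). The concave function $46+P(w)+104(15w-29)$ is positive at $w=\frac{29}{15}$ and equals $38$ at $w=3$. So the first three terms of (12) sum to at least $-(5v_0-1)I^2$. The last term is at least $5(v_0-v)I^2$. This proves (11).

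Let $Q^*(t)=\sup_{s\le t}Q(s)$. From $\dot W=-\Lambda W+U$ we get $W^2\le2Q^*/\Lambda^2$. Because $v$ decreases, $x(s)\le x(t)e^{-v(t)(t-s)}$ for $s\le t$. When $v>0$, the second equation of (8) and $u\le2|\dot v|$ then give

$$
I^2\le\frac{2Q^*u}{\Lambda^2(v+\lambda)^2}\le\frac{4Q^*|\dot v|}{\Lambda^2(v+\frac38)^2}.
$$

Finally, $(v+\frac38)^2\ge\frac{23}{50}(5v-1)$ and $\Lambda>\frac{19}8$. Gronwall's inequality applied to (11), over the interval $\frac15\le v\le1$, yields

$$
\mathcal A^2\le\exp\Big(\frac{4\cdot64}{361}\cdot\frac{50}{23}\cdot\frac45\Big)<e^{1.24}<4 .\qquad∎
$$

*Proof of Theorem 1.* By Lemma 3 there is a sequence of regular points with $B\downarrow1$. By Lemma 2 a subsequence converges to a point of $\mathcal H$ with $B=1$. Lemma 5 and the continuity of $\mathcal A$ give $0<|\mathcal A|<2$ at all but finitely many points of this subsequence.

At each of these points, keep $B$ fixed and vary $(\lambda,\beta)$ with $\mu=1+\lambda$. The parameter $\lambda$ splits the loops, and $\gamma+\lambda_1=1-\beta$. Shilnikov's criterion therefore gives Lorenz attractors of (3) with $\lambda>0$ and with $B/\beta>1$ arbitrarily close to $1$.

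For these parameters (4) has a solution $m_0\in(0,1)$, and $m_0\le2(B/\beta-1)$. By Lemma 1 and the persistence of Lorenz attractors, (2) has a Lorenz attractor for all small $\varepsilon>0$ and for all parameters near these. Letting $\varepsilon\to0$ and then $m_0\to0$ gives the statement about the closure. ∎

## III. Horseshoes in Finite Networks.

One open set of couplings produces chaos in finite networks across system sizes, whether or not the oscillators are identical.

**Theorem 2.** *Let $A_0\in(0,1)$. Every neighborhood of $(A_0,\frac\pi2,\frac\pi2)$ contains a nonempty open set of couplings $(A,\alpha_s,\alpha_n)$ for which there are $\delta,h_0>0$ with the following property. Let $N\ge2$, and suppose that from each population one can select an even number, at least $(1-\delta)N$, of oscillators with $|\omega_{\sigma,k}|\le\delta$. Then the flow (1) has topological entropy at least $h_0$, whatever the remaining frequencies are.*

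The hypothesis holds for identical oscillators whenever $N$ is even or $N\ge2/\delta$. For these $N$, it also holds whenever each population has at most $\delta N/2$ frequencies outside $[-\delta,\delta]$. By Markov's inequality, independent Lorentzian frequencies satisfy it with probability at least $1-8\Delta/(\pi\delta^2)$, uniformly in $N$.

*Proof. Step 1: a transverse heteroclinic network for $N=2$.*

For identical oscillators, write $\theta_{\sigma,\pm}=\phi_\sigma\pm\eta_\sigma$ with $0<\eta_\sigma<\pi$. Then $Z_\sigma=r_\sigma e^{i\phi_\sigma}$, where $r_\sigma=\cos\eta_\sigma$ now carries a sign. Equation (1) becomes

$$
\begin{aligned}
\dot r_1&=(1-r_1^2)\big(ar_1+r_2(p\cos\psi+q\sin\psi)\big),\\
\dot r_2&=(1-r_2^2)\big(ar_2+r_1(p\cos\psi-q\sin\psi)\big),\\
\dot\psi&=b(r_1^2-r_2^2)-2pr_1r_2\sin\psi .
\end{aligned}
\tag{14}
$$

For signs $s_1,s_2$, the line $\ell_{s_1s_2}=\{(s_1r,s_2r,\psi):\cos\psi=s_1s_2,\ 0<r<1\}$ is invariant. On it $\dot r=gr(1-r^2)$, where $g=a+p$.

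We start from $a=p=0$ and $b>q>0$. This conservative case and its heteroclinic networks were studied in Ref. 5. The four lines consist of saddles with transverse eigenvalues $\pm2r\sqrt{bq(1-r^2)}$, and (14) has the integrals

$$
m=\sqrt{(1-r_1^2)(1-r_2^2)},\qquad J=q\cos\psi-br_1r_2 .
$$

The stable and unstable manifolds of $\ell_{s_1s_2}$ lie in the surface $J=s_1s_2\big(q-b(1-m)\big)$. The curve

$$m=1-q/b,\qquad J=0,\qquad r_1>|r_2|,\qquad 0<\psi<\pi$$

has $\dot\psi>0$ and connects $\ell_{++}$ to $\ell_{+-}$. Along it, $r_2$ decreases through zero and $r_1\ge\sqrt{q/b}$. The two surfaces meet transversely along this curve, because $dJ$ and $dm$ are independent there.

By the permutation symmetries, each line has two outgoing transverse connections. We say that the one which reverses $s_\sigma$ has *type* $\sigma$.

Now fix a small $p>0$ and take $a=-p$. The lines still consist of saddles, and the transverse connections persist. Since $\dot m=pm|Z_1-Z_2|^2$, each connection departs from $r=r_d$ and arrives at $r=r_a<r_d$.

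*Step 2: passage along a line.*

Let $a=-p+g$ with $g>0$ small, so that the drift along the lines carries $r_a$ back to $r_d$. Near each line, straightening the invariant manifolds and their fibers [17] gives coordinates $(x,y,r)$ with $|x|,|y|\le d$ in which

$$
\dot x=(\lambda_u(r)+O_1)\,x,\qquad \dot y=-(\lambda_s(r)+O_1)\,y,\qquad \dot r=gr(1-r^2)+O(xy).
$$

Here $\lambda_u,\lambda_s>0$ and $O_1=O(|x|+|y|+g)$.

At $g=0$, the flow along a connection maps $(\pm d,0,\hat r)$ to the section $|y|=d$ of the next line. By transversality, the $x$-coordinate of the image has a simple zero at $\hat r=r_d$. Choose a short closed interval $\mathcal I_a$ around $r_a$, and then one, $\mathcal I_d$, around $r_d$. We do this so that the image of $\mathcal I_d$ has its $r$-coordinate in the interior of $\mathcal I_a$ and has opposite signs of $x$ at its two ends.

For $r\in\mathcal I_a$ and $\hat r\in\mathcal I_d$, start on the section $|y|=d$ at

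$$
x=\pm\exp\Big(-\frac1g\int_r^{\hat r}\frac{\lambda_u(s)\,ds}{s(1-s^2)}\Big).
\tag{15}
$$

During the passage, $xy$ is exponentially small in $1/g$ and the terms $O_1$ have bounded integrals. So the exit point tends uniformly to $(\pm d,0,\hat r)$ as $g\to0$.

We call this passage, together with the connection that follows it, a *leg*. The sign in (15) selects its type. For small $g$, every leg ends with its $r$-coordinate in the interior of $\mathcal I_a$. At the two ends of $\mathcal I_d$, its final $x$-coordinate has opposite signs and is larger in modulus than every value (15).

*Step 3: deviations from a cluster.*

A small deviation from the phase $\theta_{\sigma,\pm}$ grows at the rate $-\operatorname{Re}(H_\sigma e^{-i\theta_{\sigma,\pm}})$. On $\ell_{s_1s_2}$ this rate equals $\pm s_\sigma(b+q)r\sqrt{1-r^2}-gr^2$. Its multiplier $M$ over a leg therefore satisfies

$$
g\log M\to\pm s_\sigma(b+q)(\arcsin\hat r-\arcsin r)\qquad\text{as }g\to0 .
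$$

Let $\kappa=(b+q)(\arcsin r_d-\arcsin r_a)>0$. With short intervals and small $g$, we have $|g\log M\mp s_\sigma\kappa|\le\kappa/4$.

Consider itineraries that start at $\ell_{++}$ and whose sequence of types is a concatenation of the blocks $1122$ and $2211$. In either block, each $s_\sigma$ is negative on exactly one of the four legs. Hence the numbers defined by $\nu_{\sigma,0}=0$ and $\nu_{\sigma,j+1}=\nu_{\sigma,j}+s_{\sigma,j}-\frac12$ return to zero after every block.

At the start of leg $j$, measure deviations from $\theta_{\sigma,\pm}$ in units of $\rho\exp(\pm\kappa\nu_{\sigma,j}/g)$, where $\rho>0$ is chosen below. In these units, every multiplier is at least $e^{\kappa/(4g)}$ for the sign $+$ and at most $e^{-\kappa/(4g)}$ for the sign $-$. Fix $g$ so small that Step 2 applies and $e^{\kappa/(4g)}>2$. The legs now have bounded duration.

*Step 4: general $N$.*

Split the selected oscillators of each population into two equal clusters, labeled $\pm$. Choose a reference oscillator $\theta_{\sigma,\pm}$ in each cluster. Let $\delta\le\rho$, and allow the coupling parameters to change by at most $\delta$.

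Suppose that all deviations $\chi$ from the references are at most one unit at the start of a leg. Since $|\dot\chi|\le|H_\sigma||\chi|+2\delta$, they remain $O(\rho)$ during the leg. The unselected oscillators contribute $O(\delta)$ to the mean fields. So the references obey (14) up to an error $O(\rho)$, and a leg maps

$$\chi\mapsto M\chi+O(\rho^2+\delta).$$

None of the constants depends on $N$ or on the unselected frequencies.

Choose $\rho$ small and then $\delta\le\rho^2$. The conclusions of Step 2 persist. Deviations in the $-$ clusters end below one unit. A deviation in a $+$ cluster that starts at exactly one unit ends beyond one unit, with the same sign.

We now join $n$ legs by the usual argument for covering relations [18]. For each leg $j$, the unknowns are $\hat r_j\in\mathcal I_d$ and the initial deviations of the $+$ clusters, each in $[-1,1]$ in our units. They range over a box. The initial $x$ is given by (15). All other initial data of a leg are taken from the end of the previous leg; for the first leg they are fixed, with $r=r_a$ and zero deviations in the $-$ clusters.

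The legs form a solution of (1) if the final $x$ and $+$ deviations of each leg equal the initial ones of the next. For the last leg we require them to vanish. These mismatches are continuous on the box, and there is one for each unknown. Each has opposite signs on the two faces belonging to its unknown. The Poincaré–Miranda theorem gives a common zero.

Thus each of the $2^k$ words of $k$ blocks is realized within a time $4kT$, where $T$ bounds the duration of a leg. During a leg of type $\sigma$, the modulus $|Z_\sigma|$ dips once to nearly zero, while $|Z_\tau|$ stays away from zero. Solutions with different words are therefore separated at some time by a distance independent of $k$. The topological entropy is at least $h_0=(\log2)/(4T)$. ∎

## IV. Discussion.

The mean field of two identical Kuramoto populations can be robustly chaotic, and the parameters can be arbitrarily close to those of a single population of identical oscillators with cosine coupling, which is integrable [2]. As a by-product, Lemmas 2–5 extend the analytic existence result for Lorenz attractors in (3) from the perturbative regime of Ref. 10 to $B\approx\beta$.

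Ref. 4 asked whether time-reversal symmetry provides homoclinic or heteroclinic structures that break up into chaos. Both of our constructions start at $\alpha_s=\alpha_n=\frac\pi2$, where identical oscillators are reversible under $(\theta,t)\mapsto(-\theta,-t)$. This differs from the reversible point $(\frac\pi2,0)$ that organizes the simulations of Ref. 4. We prove nothing about the particular attractors computed there, and our parameter sets are not explicit.

Several questions remain open. Theorem 1 concerns the Ott–Antonsen manifold, whose attractivity is studied in Ref. 19, and it needs $\Delta>0$, although $\Delta$ may be arbitrarily small. Is there a Lorenz attractor for $\Delta=0$? Theorem 2 leaves out small odd $N$, and its chaotic sets are of saddle type, so typical initial conditions need not approach them. Whether finite networks with purely sinusoidal coupling have robustly chaotic attractors is not settled here.

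In summary, two symmetric populations with sinusoidal coupling have a Lorenz attractor in the continuum limit. In finite networks they have chaotic dynamics that are visible in the order parameters, with an entropy bound that does not deteriorate as the network grows.
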